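\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\co}{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Splitting Madsen--Tillmann spectra with the antipodal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kashiwabara and Zare that, at the prime $2$, the symmetric power spectra $D(n)$ split off the spectra $\Sigma^nMTO(n)$, compatibly in $n$. One recursive formula produces the maps in both directions, and its geometric input is that a sphere is a double cover of a projective space. The Whitehead conjecture, Takayasu's cofibrations and the Hunter--Kuhn characterisation of $D(n)$ are not used.
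\end{abstract}

\tableofcontents

\section{Introduction}

Let $\gamma_n$ be the universal bundle over $BO(n)$, and let $MTO(n)=BO(n)^{-\gamma_n}$ be the Madsen--Tillmann spectrum. The spectra $Y_n=\Sigma^nMTO(n)$ form a filtration of $MO$ starting from $Y_0=S^0$. By \cite[Section 3.1]{GMTW}, consecutive stages are related by cofibre sequences
\begin{equation}\label{cofY}
\Sigma^{n-1}BO(n)_+\xrightarrow{\ \partial_n\ }Y_{n-1}\xrightarrow{\ j_n\ }Y_n\xrightarrow{\ p_n\ }\Sigma^nBO(n)_+ ,
\end{equation}
in which $j_n$ comes from $O(n-1)\subset O(n)$ and $p_n$ from the zero section of $\gamma_n$.

The spectrum $H\F$ has a filtration of the same shape. Put $D(0)=S^0$, and for $n\geq1$ let $D(n)$ be the cofibre of the doubling map $SP^{2^{n-1}}(S^0)\to SP^{2^n}(S^0)$ between symmetric powers of the sphere spectrum. The inclusions of symmetric powers induce maps $i_n$, and the spectra $M(n)$ are defined by the cofibre sequences
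\begin{equation}\label{cofD}
\Sigma^{n-1}M(n)\xrightarrow{\ \delta_n\ }D(n-1)\xrightarrow{\ i_n\ }D(n)\xrightarrow{\ q_n\ }\Sigma^nM(n).
\end{equation}
Mitchell and Priddy \cite{MP} identified $M(n)$ with the Steinberg summand of $B(\Z/2)^n_+$, and split it off $BO(n)_+$.

Kashiwabara and Zare \cite[Theorem 2.2]{KZ2} showed that the whole filtration $D(*)$ splits off $Y_*$. Their proof, which is the only earlier one known to us, treats the two directions by different methods. The maps $Y_n\to D(n)$ come from the exactness theorem of Kuhn and Priddy \cite{KP}, a form of the Whitehead conjecture. The maps $D(n)\to Y_n$ come from Takayasu's cofibrations for Steinberg summands of Thom spectra \cite{Ta}, together with a theorem of Hunter and Kuhn \cite{HK} which recognises the resulting filtration as $D(*)$.

Our purpose is to replace these three results by one observation. The map $\partial_n$ is the transfer of the sphere bundle of $\gamma_n$. Since this bundle is a double cover of the projective bundle, $\partial_n$ factors through $\partial_1\wedge1$. It follows that the two maps
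\[
Y_{n-1}\longrightarrow Y_n\qquad\text{and}\qquad Y_{n-1}\longrightarrow Y_1\wedge Y_{n-1}
\]
factor through each other. This gives the maps $Y_n\to D(n)$ by induction. Those maps in turn pass the same property on to $D(*)$, and the same induction then gives the maps back.

Besides \eqref{cofY} and standard properties of transfers, we quote three facts, all from \cite{MP}: the cohomology of $D(n)$, the homotopy type of $D(1)$, and a basis of the Steinberg summand of a polynomial ring. The earlier proof also rests on \cite{MP}.

Several ideas are borrowed. The product on the $D(n)$ and the type of calculation in Lemma \ref{section} are due to Mitchell and Priddy. That the transfer of a double cover governs the differentials $M(n)\to M(n-1)$ is the theme of \cite{KP}. Transfers with projective spaces as fibres were used in \cite{KZ1} to split $BSO(2n+1)_+$ off $MTO(2n)$. Lemma \ref{compare} is a version of the usual comparison of Adams towers. The last step, which checks the splitting on the bottom class, is taken from \cite{KZ2}.

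All spectra are localised at $2$, and cohomology has coefficients in $\F$. A pointed space stands for its suspension spectrum. Equalities of maps hold in the stable homotopy category, and a map and its suspensions have the same name. Our spectra are bounded below and of finite type over $\Z_{(2)}$, so a map between them which is an isomorphism in cohomology is an equivalence.

Section \ref{sec:res} states the theorem and the facts about $D(n)$ that we quote. Section \ref{sec:alpha} contains the geometric observation and constructs the maps $Y_n\to D(n)$. Section \ref{sec:split} constructs their sections.

\section{Statement of results}\label{sec:res}

We first fix terminology.

\begin{defn}
\begin{enumerate}
\item A \emph{filtered spectrum} $E_*$ consists of spectra $E_n$, $n\geq0$, and maps $k_n\co E_{n-1}\to E_n$. We regard it as a filtration of its homotopy colimit.
\item A \emph{filtered map} $\phi_*\co E_*\to E'_*$ consists of maps $\phi_n\co E_n\to E'_n$ with $\phi_nk_n=k'_n\phi_{n-1}$ for all $n\geq1$.
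\end{enumerate}
\end{defn}

\begin{thm}[Kashiwabara--Zare]\label{main}
There are filtered maps $\alpha_*$ and $\beta_*$,
\[
D(n)\xrightarrow{\ \beta_n\ }\Sigma^nMTO(n)\xrightarrow{\ \alpha_n\ }D(n),
\]
such that $\alpha_n\beta_n$ is the identity for every $n\geq0$.
\end{thm}

The statement in \cite{KZ2} is for $2$-completed spectra, and asks that this composite be the identity in homology. It follows from Theorem \ref{main} by completion.

The splitting is compatible with that of Mitchell and Priddy. The map $BO(n)_+\to M(n)$ induced by $\alpha_*$ restricts to an equivalence on their summand (Lemma \ref{section}), and each $\alpha_n$ has a section covering the inclusion of that summand (Proposition \ref{cover}).

Let $\A$ be the Steenrod algebra, and let $G_n\subset\A$ be the left ideal spanned by the admissible monomials $Sq^I$ of length greater than $n$. We use the following two facts. The first rests on Nakaoka's computation of the cohomology of symmetric powers.

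\begin{prop}[{\cite[Propositions 4.3 and 4.4]{MP}}]\label{factsD}
\begin{enumerate}
\item As an $\A$-module, $H^*D(n)\cong\A/G_n$. The generator $\iota\in H^0D(n)$ restricts to the generator of $H^0D(n-1)$.
\item There is an equivalence $D(1)\simeq\Sigma MTO(1)=\Sigma\,\R P_{-1}^\infty$.
\end{enumerate}
\end{prop}

The third quoted fact is Theorem \ref{steinberg}. It is purely algebraic, and Section \ref{sec:alpha} does not use it.

\section{Maps from $\Sigma^nMTO(n)$ to $D(n)$}\label{sec:alpha}

We describe a general way of producing filtered maps, and then check that it applies with source $Y_*$ and target $D(*)$.

\subsection{Actions and coactions}

Put $P=Y_1$ and $u=j_1\co S^0\to P$. For any spectrum $E$ we also write $u$ for $u\wedge1\co E\to P\wedge E$. This is natural: $u\phi=(1\wedge\phi)u$ for every map $\phi$.

\begin{defn}
Let $E_*$ be a filtered spectrum.
\begin{enumerate}
\item An \emph{action} on $E_*$ is a family of maps $\mu_n\co P\wedge E_{n-1}\to E_n$, $n\geq1$, with $\mu_nu=k_n$.
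\item A \emph{coaction} on $E_*$ is a family of maps $\psi_n\co E_n\to P\wedge E_{n-1}$, $n\geq1$, with $\psi_nk_n=u$.
\end{enumerate}
\end{defn}

No associativity is required. Thus a coaction exists exactly when, for each $n$, the map $u\co E_{n-1}\to P\wedge E_{n-1}$ vanishes on the fibre of $k_n$.

\begin{lmm}\label{compare}
If $E_*$ has a coaction and $E'_*$ has an action, then every map $\phi_0\co E_0\to E'_0$ extends to a filtered map.
\end{lmm}

\begin{proof}
Define recursively $\phi_n=\mu'_n(1\wedge\phi_{n-1})\psi_n$. Then
\[
\phi_nk_n=\mu'_n(1\wedge\phi_{n-1})u=\mu'_nu\,\phi_{n-1}=k'_n\phi_{n-1}.\qedhere
\]
\end{proof}

The usual products supply the actions.

\begin{lmm}\label{actions}
Both $Y_*$ and $D(*)$ have actions.
\end{lmm}

\begin{proof}
The map $BO(1)\times BO(n-1)\to BO(n)$ classifying $\gamma_{n-1}\oplus\gamma_1$ induces a map of Thom spectra $P\wedge Y_{n-1}\to Y_n$. Over the base point of $BO(1)$ it is $j_n$.

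For $D(*)$, first note that $\pi_0P=\Z/2$ is generated by $u$. Indeed $\partial_1$ is the transfer of the universal double cover, which has degree $2$ on $\pi_0$. The map $i_1$ is nonzero in cohomology, so an equivalence $P\simeq D(1)$ carries $u$ to $i_1$. It therefore suffices to extend $i_n$ over $D(1)\wedge D(n-1)$.

For $n\geq1$, model $D(n)$ by the orthogonal spectrum whose value on $V$ is $SP^{2^n}(S^V)$ with the subspace of doubles $a+a$ collapsed. Here points of symmetric powers are formal sums, with the base point as zero. Consider the product
\[
SP^2(S^V)\wedge SP^{2^{n-1}}(S^W)\longrightarrow SP^{2^n}(S^{V\oplus W}),\qquad
\Big(\sum_k a_k,\ \sum_l b_l\Big)\longmapsto\sum_{k,l}a_k\wedge b_l .
\]
Its value is a double whenever either argument is, so it induces a map $D(1)\wedge D(n-1)\to D(n)$. Taking the first sum to have a single term shows that the restriction to $S^0\wedge D(n-1)$ is $i_n$.
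\end{proof}

\subsection{The sphere bundle and the projective bundle}

Let $\pi\co E\to B$ be a bundle of closed manifolds with compact Lie structure group and vertical tangent bundle $T_\pi$. For a virtual bundle $\xi$ over $B$, the fibrewise Pontryagin--Thom collapse gives the transfer, also called the pretransfer,
\[
\pi^!\co B^{\xi}\longrightarrow E^{\pi^*\xi-T_\pi};
\]
see \cite{BG} and \cite[Chapter IV]{LMS}. We use two of its formal properties. The transfer of a composite of bundles is the composite of the transfers. The transfer of $\pi\times1\co E\times B'\to B\times B'$, twisted by a virtual bundle over $B'$, is $\pi^!\wedge1$.

The sphere bundle $S(\gamma_n)\to BO(n)$ has total space $BO(n-1)$ and vertical tangent bundle $\gamma_{n-1}$. Its transfer $BO(n)_+\to MTO(n-1)$ is the map $\partial_n$ of \eqref{cofY}. This is part of the construction of that sequence: collapsing the zero section of a fibrewise compactified vector bundle is the Pontryagin--Thom collapse onto its unit sphere bundle \cite[Lemma 2.1]{Ga}.

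\begin{prop}\label{key}
For every $n\geq1$ we have $u\partial_n=0$. Hence $Y_*$ has a coaction.
\end{prop}

\begin{proof}
Factor the sphere bundle through the projective bundle:
\[
S(\gamma_n)\xrightarrow{\ c\ }\mathbb P(\gamma_n)\xrightarrow{\ \pi\ }BO(n),\qquad\text{so that}\qquad\partial_n=c^!\pi^! .
\]
The stabiliser in $O(n)$ of the last basis vector $v\in\R^n$ is $O(n-1)$. We write the stabiliser of the line $\R v$ as
\[
C\times O(n-1),\qquad C=\{\pm I_n\}.
\]
With this choice of complement, $C$ acts trivially on $\R P^{n-1}$. The tangent space at $\R v$ is therefore the standard representation of $O(n-1)$, with trivial action of $C$.

Consequently $\mathbb P(\gamma_n)\simeq BC\times BO(n-1)$, the bundle $T_\pi$ is the pullback of $\gamma_{n-1}$ from the second factor, and $c$ is the product of $EC\to BC$ with the identity of $BO(n-1)$. The transfer of $EC\to BC$ is $\partial_1$. Thus $\partial_n$ is the composite
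\[
BO(n)_+\xrightarrow{\ \pi^!\ }BC_+\wedge MTO(n-1)\xrightarrow{\ \partial_1\wedge1\ }MTO(n-1).
\]
Now $u\circ(\partial_1\wedge1)=(j_1\partial_1)\wedge1$, and $j_1\partial_1=0$ by \eqref{cofY}.
\end{proof}

Since $u$ is natural, the conclusion does not depend on sign conventions, or on how the target of the transfer is identified with $MTO(n-1)$.

\subsection{Construction of the retractions}

By Proposition \ref{key} and Lemmas \ref{compare} and \ref{actions}, the identity of $S^0$ extends to a filtered map
\[
\alpha_*\co Y_*\longrightarrow D(*).
\]
For each $n\geq1$, choose $f_n\co BO(n)_+\to M(n)$ completing the middle square below to a map of cofibre sequences:
\begin{equation}\label{ladder}
\begin{CD}
\Sigma^{n-1}BO(n)_+ @>{\partial_n}>> Y_{n-1} @>{j_n}>> Y_n @>{p_n}>> \Sigma^nBO(n)_+\\
@V{f_n}VV @V{\alpha_{n-1}}VV @V{\alpha_n}VV @V{f_n}VV\\
\Sigma^{n-1}M(n) @>{\delta_n}>> D(n-1) @>{i_n}>> D(n) @>{q_n}>> \Sigma^nM(n).
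\end{CD}
\end{equation}

\section{The splitting}\label{sec:split}

To apply Lemma \ref{compare} in the other direction we need a coaction on $D(*)$. It will follow from Proposition \ref{key} as soon as $f_n$ is known to have a section.

\subsection{$M(n)$ as a summand of $BO(n)_+$}

Fix $n\geq1$ and let $T=O(1)^n\subset O(n)$, so that $H^*(BT_+)=\F[x_1,\dots,x_n]$. The action of $\A$ extends to $\F[x_1^{\pm1},\dots,x_n^{\pm1}]$ by the Cartan formula, with total square $Sq(x_i^{-1})=(1+x_i)^{-1}x_i^{-1}$.

Let $B_n\subset GL_n(\F)$ be the upper triangular matrices and $\Sigma_n$ the permutation matrices. The Steinberg idempotent is
\[
e_n=\frac1{[GL_n(\F):B_n]}\sum_{b\in B_n,\ \sigma\in\Sigma_n}\operatorname{sgn}(\sigma)\,b\sigma\ \in\ \Z_{(2)}[GL_n(\F)].
\]
It acts on the left of the spectrum $BT_+$, and so on the right of its cohomology.

\begin{thm}[{\cite[Section 3 and Theorem 5.8]{MP}; see also \cite[Section 2.1]{NST}}]\label{steinberg}
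The elements $Sq^I(x_1^{-1}\cdots x_n^{-1})$, with $I$ admissible of length exactly $n$, form a basis of $\F[x_1,\dots,x_n]\,e_n$.
\end{thm}

Let $Z=e_nBT_+$ be the summand cut out by $e_n$, and let $s$ be the composite $Z\to BT_+\to BO(n)_+$.

\begin{lmm}\label{section}
The map $f_ns\co Z\to M(n)$ is an equivalence. In particular $s_n=s(f_ns)^{-1}$ is a section of $f_n$.
\end{lmm}

\begin{proof}
By Proposition \ref{factsD}, $i_n^*$ is the projection $\A/G_n\to\A/G_{n-1}$. Hence $H^*M(n)$ has a basis $\{m_I\}$, indexed by the admissible $I$ of length $n$, with $q_n^*m_I=Sq^I\iota$.

The class $\alpha_n^*\iota\in H^0Y_n=\F$ restricts nontrivially to $Y_0$, because $\alpha_*$ is filtered and $\alpha_0=1$. So it is the Thom class $U$. The right square of \eqref{ladder} gives
\[
p_n^*f_n^*m_I=Sq^IU .
\]
Map $H^*MTO(n)$ to $\F[x_1^{\pm1},\dots,x_n^{\pm1}]$ by $yU\mapsto y|_{BT}\cdot x_1^{-1}\cdots x_n^{-1}$. This is $\A$-linear, since $Sq\,U=w(\gamma_n)^{-1}U$ and $w(\gamma_n)|_{BT}=\prod_i(1+x_i)$. It sends $p_n^*y=yw_nU$ to $y|_{BT}$. Applying it to the displayed equation gives
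\[
(f_n^*m_I)|_{BT}=Sq^I(x_1^{-1}\cdots x_n^{-1}).
\]
By Theorem \ref{steinberg} these classes form a basis of $H^*(BT_+)e_n$, which restricts isomorphically to $H^*Z$. So $(f_ns)^*$ is an isomorphism.
\end{proof}

\subsection{Maps from $D(n)$ to $\Sigma^nMTO(n)$}

\begin{prop}\label{coD}
For every $n\geq1$ we have $u\delta_n=0$. Hence $D(*)$ has a coaction.
\end{prop}

\begin{proof}
Using in turn Lemma \ref{section}, the left square of \eqref{ladder}, the naturality of $u$ and Proposition \ref{key}, we get
\[
u\delta_n=u\delta_nf_ns_n=u\,\alpha_{n-1}\partial_ns_n=(1\wedge\alpha_{n-1})\,u\partial_n\,s_n=0.\qedhere
\]
\end{proof}

By Lemmas \ref{compare} and \ref{actions}, the identity of $S^0$ now extends to a filtered map $\tilde\beta_*\co D(*)\to Y_*$.

\subsection{Proof of Theorem \ref{main}}

The maps $\theta_n=\alpha_n\tilde\beta_n$ form a filtered self-map of $D(*)$ with $\theta_0=1$. Restriction $H^0D(n)\to H^0D(0)$ is an isomorphism, so $\theta_n^*\iota=\iota$. As $\iota$ generates $H^*D(n)$ over $\A$, the map $\theta_n^*$ is the identity, and $\theta_n$ is an equivalence. The inverses $\theta_n^{-1}$ again form a filtered map. Therefore $\beta_n=\tilde\beta_n\theta_n^{-1}$ defines a filtered map with $\alpha_n\beta_n=1$. \qed

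\subsection{A refinement}

This subsection is not needed for Theorem \ref{main}. For each $n$, the section used in \cite{KZ2} is built from a Thom spectrum over $BT$ studied by Takayasu \cite{Ta}, and it covers the Mitchell--Priddy inclusion $s_n$. With $\alpha_n$ in hand, a count of dimensions recovers such a section too.

\begin{prop}\label{cover}
For each $n\geq1$ there is a map $\beta'_n\co D(n)\to Y_n$ with $\alpha_n\beta'_n=1$ and $p_n\beta'_n=s_nq_n$.
\end{prop}

\begin{proof}
Let $\rho$ be the reduced real regular representation of $T$. It has dimension $2^n-1$, contains $\gamma_n|_T$, and extends to $T\rtimes GL_n(\F)$. The map $BT^{-\rho}\to BT_+$ is therefore $GL_n(\F)$-equivariant, and induces a map $z$ from $Z'=e_nBT^{-\rho}$ to $Z$. The Euler class of $\rho$ is a nonzero polynomial, so $z^*$ is injective. The composite
\[
b\co Z'\longrightarrow BT^{-\rho}\longrightarrow BT^{-\gamma_n}\longrightarrow MTO(n)
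\]
satisfies $p_nb=sz$. Put $h=\alpha_nb\co Z'\to\Sigma^{-n}D(n)$. Then $q_nh=(f_ns)z$, so $h^*$ is injective on the image $G_{n-1}/G_n$ of $q_n^*$.

Every nonzero graded submodule of $\A/G_n$ meets $G_{n-1}/G_n$ nontrivially. Indeed, if the shortest admissible monomial in a homogeneous element $a\neq0$ has length $k<n$, then for $N>2\deg a$ the shortest one in $Sq^Na$ has length $k+1$, and we can iterate. Hence $h^*$ is injective.

The Thom class of $-\rho$ is invariant under $GL_n(\F)$. By Theorem \ref{steinberg}, $H^*Z'$ thus has one basis element in degree $|I|-n-(2^n-1)$ for each admissible $I$ of length $n$. Subtracting $(2^{n-1},\dots,2,1)$ is a bijection from these sequences to the admissible sequences of length at most $n$. So the source and target of $h^*$ have the same finite dimension in each degree, and $h$ is an equivalence.

Take $\beta'_n=bh^{-1}$. Then $\alpha_n\beta'_n=1$ and $p_n\beta'_n=szh^{-1}=s(f_ns)^{-1}q_n=s_nq_n$.
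\end{proof}

\begin{rem}
Proposition \ref{cover} concerns one $n$ at a time. We do not claim that the $\beta'_n$ agree with the filtered sections $\beta_n$ of Theorem \ref{main}.
\end{rem}

\end{document}
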